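\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohomology of O'Grady's singular spaces]{The cohomology of O'Grady's singular moduli spaces via the exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
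We give a short proof of the theorems of Bertini and Giovenzana on the rational cohomology of O'Grady's singular moduli spaces, using only the fibres of the symplectic resolution and the class of its exceptional divisor. The same argument shows that the tenfold has no odd cohomology, gives all of its Betti numbers, and shows that the sixfold has odd cohomology only in degree five.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notations}

Let $v=(2,0,-2)$, and consider sheaves with Mukai vector $v$ that are semistable for a $v$-generic polarization. On a projective K3 surface $S$ their moduli space is a singular tenfold $M$. On an abelian surface $A$ their moduli space has an isotrivial Albanese map to $A\times A^\vee$, whose fibre is a singular sixfold $K$. These are the varieties that O'Grady desingularized in \cite{OG99} and \cite{OG03}. By work of Lehn and Sorger \cite{LS06}, his symplectic resolutions $\wt M$ and $\wt K$ are the blow-ups of the reduced singular loci.

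The Betti numbers of $\wt M$ are due to de Cataldo, Rapagnetta and Sacc\`a \cite{dCRS21}, and those of $\wt K$ to Mongardi, Rapagnetta and Sacc\`a \cite{MRS18}. Starting from these numbers, Bertini and Giovenzana \cite[Theorems 1.1 and 1.2]{BG24} studied the cohomology of $M$ and $K$ themselves. We reprove their two theorems in the following sharper form.

\begin{theorem}\label{thm M}
For the resolution $\pi\colon\wt M\to M$ the following hold.
\begin{itemize}
\item For every $k$ the map $\pi^*\colon H^{2k}(M,\Q)\to H^{2k}(\wt M,\Q)$ is injective.
\item For every $k$ the group $H^{2k}(M,\Q)$ is pure of weight $2k$, and $H^{2k+1}(M,\Q)=0$.
\item The even Betti numbers of $M$ are
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c|c}
b_0&b_2&b_4&b_6&b_8&b_{10}&b_{12}&b_{14}&b_{16}&b_{18}&b_{20}\\ \hline
1&23&276&2323&15480&87101&15755&2346&277&23&1
\end{array}
\]
\item $\chi(M)=123606$.
\end{itemize}
\end{theorem}

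In \cite{BG24} the odd group $H^{2k+1}(M,\Q)$ is shown to be pure of weight $2k$, and its vanishing in general is left open. The numbers $b_6,b_7,\dots,b_{15}$ are bounded there, and the true values turn out to be the lower bounds.

\begin{theorem}\label{thm K}
For the resolution $\pi\colon\wt K\to K$ the following hold.
\begin{itemize}
\item For every $k$ the map $\pi^*\colon H^{2k}(K,\Q)\to H^{2k}(\wt K,\Q)$ is injective.
\item For every $k$ the group $H^{2k}(K,\Q)$ is pure of weight $2k$. The group $H^5(K,\Q)$ is pure of weight $4$ and type $(2,2)$, and all the other odd groups vanish.
\item The even Betti numbers of $K$ other than $b_4$ are
\[
\begin{array}{c|c|c|c|c|c}
b_0&b_2&b_6&b_8&b_{10}&b_{12}\\ \hline
1&7&1178&171&7&1
\end{array}
\]
\item $b_5(K)=b_4(K)+85$; in particular $b_5(K)\ne0$.
\item $\chi(K)=1280$.
\end{itemize}
\end{theorem}

Here $b_6,\dots,b_9$ are only bounded in \cite{BG24}. As in that paper, $b_4(K)$ and $b_5(K)$ are not determined separately. The arXiv version of \cite{BG24} states $\chi(K)=1208$. This is a misprint: the formula and the table given there also yield $1280$, see Remark \ref{rem misprint}.

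\begin{corollary}[{\cite[Corollary 1.4]{BG24}}]
Neither $M$ nor $K$ has only finite quotient singularities.
\end{corollary}
\begin{proof}
A projective variety with finite quotient singularities satisfies Poincar\'e duality over $\Q$. But $b_4(M)\ne b_{16}(M)$ and $b_5(K)\neq b_7(K)$.
\end{proof}

The proof in \cite{BG24} goes through a semisimplicial resolution made of seven smooth varieties. To control its differentials, the authors determine cohomology rings and normal bundles of these varieties, going back to O'Grady's GIT construction. They then use locally trivial deformations, Verbitsky's theorem and Hard Lefschetz. None of these steps is needed here, because we leave the exceptional divisor $\wt\Sigma$ singular. Its self-intersection class $e$ generates the cohomology of every fibre of $\pi$. It follows that, outside degree $4$ on the sixfold, every class on $\wt\Sigma$ is a pullback from the singular locus plus a multiple of $e$. Multiples of $e$ extend to the resolution, so the Mayer--Vietoris sequence of $\pi$ breaks into short exact sequences.

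\begin{remark}
Several ingredients have precedents. Lemma \ref{lem Sigma}, Proposition \ref{prop Leray}(1) and the description of $H^{2k}$ as the kernel in \eqref{eq four term} are obtained in \cite[\S\S4--6]{BG24}. We prove them afresh, sharing only the count of invariants that gives the Betti numbers of the singular locus. Lemma \ref{lem extension} is the classical self-intersection formula, which \cite{BG24} applies to smooth divisors. The idea of reading off the direct image of the constant sheaf from the fibres of $\pi$ comes from the computations with the Decomposition Theorem in \cite{dCRS21} and \cite[\S2.3]{Wu21}; see \cite{Fel18,FM22} for Higgs bundles in genus two. Our argument uses neither that theorem nor intersection cohomology.
\end{remark}

\subsection*{Notations}
Varieties are complex and carry the classical topology. From now on cohomology has rational coefficients, and it is zero in negative degrees.

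\section{O'Grady's resolution and its fibres}

\begin{notation}\label{notation}
The letter $Y$ stands for $M$ or $K$. We write $\Sigma$ for its reduced singular locus and $\Omega$ for the singular locus of $\Sigma$. Let $\pi\colon\wt Y\to Y$ be the blow-up of $\Sigma$, with exceptional divisor $\wt\Sigma$, and put $\wt\Omega=\pi^{-1}(\Omega)$. We use the inclusions
\[
i\colon\Omega\hookrightarrow\Sigma,\qquad j\colon\Sigma\hookrightarrow Y,\qquad \wt j\colon\wt\Sigma\hookrightarrow\wt Y,
\]
the restriction $p\colon\wt\Sigma\to\Sigma$ of $\pi$, and the class
\[
e=\wt j^*c_1\bigl(\sO_{\wt Y}(\wt\Sigma)\bigr)\in H^2(\wt\Sigma).
\]
As for any blow-up, $-e$ is ample on each fibre of $p$.
\end{notation}

The next two theorems contain all that we use about moduli spaces. Both are also starting points of \cite{BG24}.

\begin{theorem}[O'Grady, Lehn--Sorger]\label{thm geometry}
The variety $\wt Y$ is smooth and projective. Moreover:
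\begin{enumerate}
\item If $Y=M$, then $\Omega\cong S^{[2]}$ and $\Sigma\cong\Sym^2\Omega$, with $i$ the diagonal. If $Y=K$, then $\Sigma\cong(A\times A^\vee)/\pm1$ and $\Omega$ is a set of $256$ points.
\item The reduced fibre of $\pi$ is $\PP^1$ over a point of $\Sigma\smallsetminus\Omega$, and a smooth quadric threefold over a point of $\Omega$.
\end{enumerate}
\end{theorem}

See \cite{OG99,OG03}, \cite[\S2 and Th\'eor\`emes 1.1, 4.5]{LS06} and, for the sixfold, \cite[\S2]{MRS18}. The quadric is the Lagrangian Grassmannian of a four dimensional symplectic space.

\begin{theorem}[{\cite{Got90}, \cite[Theorem A]{dCRS21}, \cite[Theorem 1.1]{MRS18}}]\label{thm smooth Betti}
The manifolds $S^{[2]}$, $\wt M$ and $\wt K$ have no odd cohomology. Up to the middle degree their even Betti numbers are
\[
\begin{array}{c|c|c|c|c|c|c}
&b_0&b_2&b_4&b_6&b_8&b_{10}\\ \hline
S^{[2]}&1&23&276&&&\\
\wt M&1&24&300&2899&22150&126156\\
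\wt K&1&8&199&1504&&
\end{array}
\]
and the remaining ones follow by Poincar\'e duality.
\end{theorem}

This applies to every choice of surface and $v$-generic polarization, since the deformation types of $\wt M$ and $\wt K$ do not depend on that choice \cite[Theorem 1.6]{PR13}.

\section{The Mayer--Vietoris sequence}

Since $\pi$ is proper and is an isomorphism over $Y\smallsetminus\Sigma$, it identifies $H^*(Y,\Sigma)$ with $H^*(\wt Y,\wt\Sigma)$. The sequences of these two pairs combine into the exact sequence of mixed Hodge structures \cite[Corollary-Definition 5.37]{PS08}
\begin{equation}\label{eq MV}
\cdots\to H^k(Y)\xrightarrow{(\pi^*,\,j^*)}H^k(\wt Y)\oplus H^k(\Sigma)\xrightarrow{\wt j^*-p^*}H^k(\wt\Sigma)\xrightarrow{\ \delta\ }H^{k+1}(Y)\to\cdots.
\end{equation}

\begin{lemma}\label{lem extension}
The map $\delta$ vanishes on the subspace
\[
N^k:=p^*H^k(\Sigma)+e\cdot H^{k-2}(\wt\Sigma)\subseteq H^k(\wt\Sigma).
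\]
\end{lemma}
\begin{proof}
By exactness it suffices to extend $e\alpha$ to $\wt Y$ for each $\alpha\in H^{k-2}(\wt\Sigma)$. The bundle $\sO_{\wt Y}(\wt\Sigma)$ is trivial off $\wt\Sigma$, so its first Chern class lifts to a class $\tau\in H^2(\wt Y,\wt Y\smallsetminus\wt\Sigma)$. The subvariety $\wt\Sigma$ is a retract of an open neighbourhood $U$, so $\alpha$ extends to a class $\alpha'\in H^{k-2}(U)$. By excision we obtain
\[
\tau|_U\cup\alpha'\in H^k(U,U\smallsetminus\wt\Sigma)\cong H^k(\wt Y,\wt Y\smallsetminus\wt\Sigma).
\]
The image of this class in $H^k(\wt Y)$ restricts to $c_1(\sO_{\wt Y}(\wt\Sigma))|_U\cup\alpha'$ on $U$, hence to $e\alpha$ on $\wt\Sigma$.
\end{proof}

\section{The cohomology of the singular locus and of the exceptional divisor}

We now show that $N^k$ is all of $H^k(\wt\Sigma)$, with a single exception.

\begin{lemma}\label{lem Sigma}
\leavevmode
\begin{enumerate}
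\item The varieties $\Omega$ and $\Sigma$ have no odd cohomology. The even Betti numbers of $\Sigma$ are
\[
\begin{array}{ll}
1,\ 23,\ 552,\ 6371,\ 38756,\ 6371,\ 552,\ 23,\ 1&\text{ if }Y=M,\\
1,\ 28,\ 70,\ 28,\ 1&\text{ if }Y=K.
\end{array}
\]
\item The map $i^*\colon H^s(\Sigma)\to H^s(\Omega)$ is surjective, unless $Y=K$ and $s=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rational cohomology of a quotient by a finite group is the invariant part of the cohomology. For $Y=K$ this gives $H^*(\Sigma)=\bigwedge^{\rm even}\Q^8$, and the rest is clear because $\Omega$ is finite.

For $Y=M$ the variety $\Omega\cong S^{[2]}$ has only even cohomology, so $H^*(\Sigma)$ is the space of symmetric tensors in $H^*(\Omega)\otimes H^*(\Omega)$. Its Poincar\'e polynomial is $\frac12\bigl(P(z)^2+P(z^2)\bigr)$, where $P(z)=1+23z^2+276z^4+23z^6+z^8$. A class $\alpha\in H^s(\Omega)$ is the restriction to the diagonal of the symmetric tensor $\frac12(\alpha\otimes1+1\otimes\alpha)$.
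\end{proof}

\begin{proposition}\label{prop Leray}
\leavevmode
\begin{enumerate}
\item The divisor $\wt\Sigma$ has no odd cohomology, $p^*$ is injective, and
\[
b_k(\wt\Sigma)=b_k(\Sigma)+b_{k-2}(\Sigma)+b_{k-4}(\Omega)+b_{k-6}(\Omega).
\]
\item $N^k=H^k(\wt\Sigma)$, unless $Y=K$ and $k=4$.
\item If $Y=K$, the restriction $H^4(\wt\Sigma)\to H^4(\wt\Omega)$ is surjective and its kernel lies in $N^4$.
\end{enumerate}
\end{proposition}
\begin{proof}
A smooth quadric threefold has the Betti numbers of $\PP^3$, and $-e$ is ample on the fibres of $p$. By Theorem \ref{thm geometry}(2), the cohomology ring of $p^{-1}(x)$ is therefore $\Q[e]/(e^2)$ for $x\in\Sigma\smallsetminus\Omega$ and $\Q[e]/(e^4)$ for $x\in\Omega$. By proper base change, the graded pieces of this ring are the stalks at $x$ of the sheaves $R^t:=R^tp_*\Q$.

The global class $e^r$ defines a morphism $\Q_\Sigma\to R^{2r}$. For $r=0,1$ it is bijective on all stalks. For $r=2,3$ it is bijective on the stalks over $\Omega$, and the other stalks of $R^{2r}$ are zero. Thus
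\begin{equation}\label{eq direct images}
R^0\cong\Q_\Sigma,\qquad R^2\cong\Q_\Sigma,\qquad R^4\cong i_*\Q_\Omega,\qquad R^6\cong i_*\Q_\Omega,
\end{equation}
with generators $1,e,e^2,e^3$, and all the other $R^t$ vanish.

(1) By \eqref{eq direct images} and Lemma \ref{lem Sigma}(1), the terms of the Leray spectral sequence
\[
E_2^{s,t}=H^s(\Sigma,R^t)\ \Longrightarrow\ H^{s+t}(\wt\Sigma)
\]
vanish unless $s$ and $t$ are both even. Every differential raises the total degree by one, so all differentials are zero. This proves (1), as $p^*$ is the edge map of the bottom row.

(2) Write $H^k=H^k(\wt\Sigma)$ and consider the Leray filtration
\[
H^k=L^0H^k\supseteq L^1H^k\supseteq\dots\supseteq L^kH^k=p^*H^k(\Sigma),\qquad L^sH^k/L^{s+1}H^k=E_2^{s,k-s}.
\]
The spectral sequence is multiplicative. Hence cup product with $e$ sends $L^sH^{k-2}$ to $L^sH^k$, and on graded pieces it is the map $E_2^{s,t-2}\to E_2^{s,t}$ induced by $e\colon R^{t-2}\to R^t$, where $t=k-s$. By \eqref{eq direct images}, for $t=2,4,6$ these maps are the three arrows
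\[
H^s(\Sigma)\xrightarrow{\ \mathrm{id}\ }H^s(\Sigma)\xrightarrow{\ i^*\ }H^s(\Omega)\xrightarrow{\ \mathrm{id}\ }H^s(\Omega),
\]
and for any other $t>0$ the target is zero. So Lemma \ref{lem Sigma}(2) gives
\begin{equation}\label{eq step}
L^sH^k\subseteq e\cdot H^{k-2}+L^{s+1}H^k\qquad\text{for }0\le s<k,
\end{equation}
unless $(Y,k,s)=(K,4,0)$. Applying \eqref{eq step} for $s=0,\dots,k-1$ proves (2).

(3) Since $\Omega$ is finite, $E_2^{0,4}=\bigoplus_{x\in\Omega}H^4(p^{-1}(x))=H^4(\wt\Omega)$, and the restriction is the edge map $H^4\to E_2^{0,4}$. It is therefore surjective with kernel $L^1H^4$. Applying \eqref{eq step} for $s=1,2,3$ gives $L^1H^4\subseteq N^4$.
\end{proof}

\section{The cohomology of the two singular moduli spaces}

\begin{proposition}\label{prop main}
Let $Y$ be $M$ or $K$, and let $k\geq0$.
\begin{enumerate}
\item The map $\pi^*\colon H^{2k}(Y)\to H^{2k}(\wt Y)$ is injective, and $H^{2k}(Y)$ is pure of weight $2k$.
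\item $H^{2k+1}(Y)=0$, except possibly for $H^5(K)$, which is pure of type $(2,2)$.
\item $b_{2k}(Y)-b_{2k+1}(Y)=b_{2k}(\wt Y)-b_{2k-2}(\Sigma)-b_{2k-4}(\Omega)-b_{2k-6}(\Omega)$.
\end{enumerate}
\end{proposition}
\begin{proof}
None of $\wt Y$, $\Sigma$, $\wt\Sigma$ has odd cohomology, so \eqref{eq MV} breaks into exact sequences
\begin{equation}\label{eq four term}
0\to H^{2k}(Y)\to H^{2k}(\wt Y)\oplus H^{2k}(\Sigma)\to H^{2k}(\wt\Sigma)\xrightarrow{\ \delta\ }H^{2k+1}(Y)\to0.
\end{equation}

(1) Let $y\in H^{2k}(Y)$ satisfy $\pi^*y=0$. Then $p^*j^*y=\wt j^*\pi^*y=0$, so $j^*y=0$ because $p^*$ is injective. By \eqref{eq four term}, $y=0$. Thus $H^{2k}(Y)$ is a mixed Hodge substructure of $H^{2k}(\wt Y)$, which is pure of weight $2k$.

(2) The map $\delta$ in \eqref{eq four term} is surjective, and it vanishes on $N^{2k}$ by Lemma \ref{lem extension}. Proposition \ref{prop Leray}(2) now gives the vanishing. In the exceptional case, Proposition \ref{prop Leray}(3) shows that $\delta$ factors through the surjection $H^4(\wt\Sigma)\to H^4(\wt\Omega)$. Both maps are morphisms of mixed Hodge structures, so $H^5(K)$ is a quotient of the Hodge structure $H^4(\wt\Omega)=\Q(-2)^{\oplus256}$.

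(3) Take dimensions in \eqref{eq four term} and use Proposition \ref{prop Leray}(1).
\end{proof}

It remains to substitute the numbers of Theorem \ref{thm smooth Betti} and Lemma \ref{lem Sigma}.

\begin{proof}[Proof of Theorem \ref{thm M}]
The first two items are parts (1) and (2) of Proposition \ref{prop main}. Since the odd Betti numbers vanish, part (3) reads as follows, the last row being the first minus the other three.
{\small
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c}
2k&0&2&4&6&8&10&12&14&16&18&20\\ \hline
b_{2k}(\wt M)&1&24&300&2899&22150&126156&22150&2899&300&24&1\\
b_{2k-2}(\Sigma)&0&1&23&552&6371&38756&6371&552&23&1&0\\
b_{2k-4}(\Omega)&0&0&1&23&276&23&1&0&0&0&0\\
b_{2k-6}(\Omega)&0&0&0&1&23&276&23&1&0&0&0\\ \hline
b_{2k}(M)&1&23&276&2323&15480&87101&15755&2346&277&23&1
\end{array}
\]}%
The sum of the last row is $\chi(M)=123606$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm K}]
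Again the first two items are parts (1) and (2) of Proposition \ref{prop main}, and part (3) gives
\[
\begin{array}{c|c|c|c|c|c|c|c}
2k&0&2&4&6&8&10&12\\ \hline
b_{2k}(\wt K)&1&8&199&1504&199&8&1\\
b_{2k-2}(\Sigma)&0&1&28&70&28&1&0\\
b_{2k-4}(\Omega)&0&0&256&0&0&0&0\\
b_{2k-6}(\Omega)&0&0&0&256&0&0&0\\ \hline
b_{2k}(K)-b_{2k+1}(K)&1&7&-85&1178&171&7&1
\end{array}
\]
For $2k\neq4$ the entry in the last row is $b_{2k}(K)$, because $b_{2k+1}(K)=0$. For $2k=4$ we get $b_5(K)=b_4(K)+85>0$. The sum of the last row is $\chi(K)=1280$.
\end{proof}

\begin{remark}\label{rem misprint}
The value of $\chi(K)$ can be checked directly. The nontrivial fibres of $\pi$ have Euler characteristic $2$ and $4$, so
\[
\chi(K)=\chi(\wt K)-\chi(\Sigma\smallsetminus\Omega)-3\chi(\Omega)=1920-(128-256)-768=1280.
\]
The alternating sum in the proof of \cite[Corollary 6.5]{BG24}, evaluated on table (6.1) of that paper, is likewise
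\[
1920+256+896-1792-1024-1024+2048=1280.
\]
\end{remark}

\end{document}
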